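\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}

\begin{document}

\title{Links with maximal braid index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine when equality holds in Ohyama's inequality
$b(L) \leq \frac{1}{2} c(L) + 1$ between the braid index and the minimal crossing number.
It holds for a knot or non-split link $L$ if and only if $L$ has a reduced alternating diagram
whose crossings are paired off into clasps with oppositely directed strands.
For odd $c(L)$, we show that a prime or alternating link attains the largest possible value
$\frac{1}{2}(c(L)+1)$ if and only if it has such a diagram with three crossings left over.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Every oriented link $L$ is the closure of a braid,
and the least number of strings of such a braid is the braid index $b(L)$.
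No formula for this number is known in general, even for alternating links,
whose minimal crossing number $c(L)$ is visible in any reduced alternating diagram.
The basic relation between the two invariants is due to Ohyama~\cite{Oh}, who proved that
$$ b(L) \leq \frac{1}{2} c(L) + 1 $$
for every knot or non-split link.
The Hopf link and the figure-eight knot attain this bound,
and it is natural to ask for all the links which do.

The answer is known within families for which the braid index has been computed.
These include 2-bridge links and fibered alternating links~\cite{Mu2},
alternating links in which no two Seifert circles share exactly one crossing~\cite{DHL},
and alternating Montesinos links~\cite{DEHL}.
The closest earlier result is that of Cheng and Jin~\cite{CJ}.
They proved the equality for a family containing the links which Jaeger~\cite{Ja} obtained from plane graphs
by putting a clasp on every edge.
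To our knowledge, no characterization valid for all links has been given.

In this paper we give one.
By a {\em clasp\/} we mean a two-sided face of a diagram whose edges are directed cyclically around it.
A diagram is {\em clasped\/} if its crossings can be paired off so that each pair forms a clasp,
and {\em almost clasped\/} if this can be done with exactly three crossings left over.
We prove that a knot or non-split link satisfies
$$ b(L) = \frac{1}{2} c(L) + 1 $$
if and only if it has a reduced alternating clasped diagram (Theorem~\ref{thm:even}).

When $c(L)$ is odd, the largest value allowed by Ohyama's inequality is $\frac{1}{2}(c(L)+1)$.
We prove that a prime or alternating link attains it
if and only if it has a reduced alternating almost clasped diagram (Theorem~\ref{thm:odd}).
Thus we know all prime links with $b(L) > \frac{1}{2} c(L)$.
For composite non-alternating links we settle the even case but not the odd one.

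Section~\ref{sec:clasp} contains the basic facts on clasps.
In Section~\ref{sec:star} we show that a large braid index forces all but at most three crossings into clasps,
and in Section~\ref{sec:nonalt} we treat non-alternating diagrams.
The matching lower bounds are found in Section~\ref{sec:homfly},
and the two characterizations follow in Section~\ref{sec:max}.

\section{Clasps} \label{sec:clasp}

All links are oriented, and knots count as non-split links.
Throughout this section, $D$ is a connected reduced diagram on the sphere.

One corner of a crossing $x$ lies between the two incoming edges,
and the opposite corner lies between the two outgoing edges.
We call these the {\em marked corners\/} of $x$, and the faces containing them the {\em marked faces\/} of $x$.
These two faces are distinct since $D$ is reduced.
The direction of the boundary of a face reverses exactly at the marked corners,
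so every face has an even number of them.

Two crossings are {\em equivalent\/} if they have the same pair of marked faces.
For example, the two crossings of a clasp are equivalent.
The crossings of one equivalence class are arranged in a ring running between their two marked faces,
with a tangle, possibly consisting of two parallel arcs, between consecutive ones.
A flype carries a crossing past such a tangle.
It changes neither the equivalence relation nor the clasps formed by the other classes.
So we can gather the classes one by one, until each is a row of crossings in which consecutive ones form a clasp.
Then we pair off consecutive crossings in each row, and obtain the following condition;
\begin{itemize}
\item[($\ast$)] Some crossings are paired off into clasps, and no two of the leftover crossings are equivalent.
\end{itemize}
The number of leftover crossings is the number of classes of odd size.
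Flypes preserve the link, the number of crossings, and the properties of being reduced and alternating.

Next, smooth all crossings according to the orientation.
The resulting $s(D)$ Seifert circles cut the sphere into $s(D)+1$ {\em regions\/}.
Record each crossing as a short chord, which lies in a region and joins two of its boundary circles.
For a region $R$, let $\Gamma_R$ be the plane graph whose vertices are the discs complementary to $R$
and whose edges are the chords in $R$.
We identify a vertex with its boundary circle.
These graphs have the following properties;
\begin{itemize}
\item[(1)] $\Gamma_R$ is connected and bipartite.
The color of a circle records whether it is directed as the boundary of $R$.
\item[(2)] The faces of $\Gamma_R$ are faces of $D$, and those on the two sides of an edge $x$ are the marked faces of $x$.
Hence $\Gamma_R$ has no bridge, and two edges form an edge cut only if they are equivalent.
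\item[(3)] If $\Gamma_R$ has $n_R$ vertices, then $\sum_R (n_R-1) = s(D)-1$,
since each circle borders two regions.
\end{itemize}

\section{Star contractions} \label{sec:star}

Yamada~\cite{Ya} proved that $b(L) \leq s(D)$ for every diagram $D$ of $L$.
Murasugi and Przytycki~\cite{MP} observed that if two Seifert circles share exactly one crossing,
then one circle can be saved by rerouting the overpass at that crossing.
They measured the possible savings by an index of graphs, on which Ohyama's proof is based.
We use a slight variant of their index.

Let $\Gamma$ be a connected bipartite graph, with multiple edges allowed.
An edge is {\em single\/} if no other edge has the same ends.
The {\em star contraction\/} at a vertex $u$ deletes the edges at $u$
and merges $u$ with all its neighbors.
The new vertex receives the color of the neighbors, so the graph stays bipartite.
The contraction is {\em effective\/} if some edge at $u$ is single.
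Let $i(\Gamma)$ be the largest number of effective contractions in a sequence of star contractions starting from $\Gamma$.

The next theorem is the inequality of Murasugi and Przytycki for this variant.
Iterating their move requires care, as discussed by Stoimenow~\cite{St}, so we include a proof.

\begin{theorem} \label{thm:mp}
If $D$ is a connected reduced diagram of $L$, then
$$ b(L) \leq s(D) - \sum_R i(\Gamma_R). $$
\end{theorem}

\begin{proof}
Perform an optimal sequence of contractions in each $\Gamma_R$, one region after another,
and number the effective ones by $j=1, \dots, k$.
Suppose that the $j$-th is made at $u_j$, and that $x_j$ is a single edge from $u_j$ to $w_j$.
Let $X_j$ be the set of original vertices which at that moment make up $u_j$ and its neighbors other than $w_j$.

The set $X_j$ spans a connected subgraph, and $x_j$ leaves it.
For $i<j$, the set $X_i$ and both ends of $x_i$ have already been merged into one vertex.
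So $x_i$ does not leave $X_j$, and $X_i$ is either contained in $X_j$ or disjoint from it.
Each original end of a surviving edge has the same color as the current vertex containing it.
Therefore the end of $x_j$ in $X_j$ has the color of $u_j$,
while every other edge leaving $X_j$ has its end in $X_j$ of the opposite color.

Take regular neighborhoods of the subgraphs spanned by $X_1, \dots, X_k$, of increasing thickness,
so that their boundaries are disjoint.
Let $\gamma_j$ be the boundary circle of the $j$-th neighborhood which crosses the chord $x_j$.
It misses the Seifert circles and the chords $x_1, \dots, x_{j-1}$, and it crosses each chord at most once.
By the observation on colors, we can direct $\gamma_j$ so that
it runs against the two Seifert circles at $x_j$, and with the two Seifert circles at every other chord it crosses.

Now, for $j=k, k-1, \dots, 1$, replace the short overpass of $D$ at $x_j$
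by an arc which follows $\gamma_j$ once around and lies above everything drawn so far.
No arc drawn earlier covers that overpass, so the new diagram $D'$ represents $L$.

We count the Seifert circles of $D'$.
View each chord as horizontal, with the Seifert circles at its ends directed upward.
Near a chord other than $x_1, \dots, x_k$, all strands of $D'$ go upward.
They form a braid, whose smoothing consists of parallel vertical strands.
Near $x_j$, the diagram consists of a middle part without crossings, with upward braids below and above it.
The middle part has three arcs which are not vertical:
a cap where the rerouted strand turns down onto $\gamma_j$, a cup where it leaves $\gamma_j$,
and the old understrand passing between them.
This is also the picture obtained from parallel strands
by joining the downward strand $\gamma_j$ to each of its two neighboring strands by a band.

Hence the Seifert circles of $D'$ arise from $s(D)+k$ disjoint circles, the old Seifert circles and the $\gamma_j$,
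by surgery along $2k$ bands.
The two bands at $x_j$ lie on opposite sides of $\gamma_j$,
and each joins $\gamma_j$ to an old circle or to some $\gamma_i$ with $i<j$.
Suppose that some circles and bands form a cycle, and take the largest $j$ for which it uses a band at $x_j$.
Then it uses both bands at $x_j$, and the rest of the cycle joins the two sides of $\gamma_j$ without meeting $\gamma_j$.
This is impossible on the sphere.
So every band lowers the number of circles by one, and $s(D')=s(D)-k$.
Yamada's theorem gives the result.
\end{proof}

For a connected bipartite graph $\Gamma$ with $n$ vertices and $e$ edges, define its {\em defect\/} by
$$ d(\Gamma) = e - 2\big( n-1-i(\Gamma) \big). $$
If $D$ has $c$ crossings, then Theorem~\ref{thm:mp} and property (3) give
\begin{equation} \label{eq:sum}
c - 2(b(L)-1) \geq \sum_R d(\Gamma_R). \tag{A}
\end{equation}
If $\Gamma'$ is obtained by a star contraction at a vertex of degree $r$ with $k$ neighbors, then
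\begin{equation} \label{eq:step}
d(\Gamma) \geq d(\Gamma') + r - 2k + 2\varepsilon, \tag{B}
\end{equation}
where $\varepsilon=1$ if the contraction is effective and $\varepsilon=0$ otherwise.

Let $\Theta$ denote the graph consisting of two vertices joined by three edges. Its defect is $1$.
The last part of the following proof resembles the greedy bounds for the zero forcing number of a graph~\cite{ACDP}.

\begin{theorem} \label{thm:core}
Let $\Gamma$ be a 3-edge-connected planar bipartite graph with at least two vertices.
If $\Gamma$ is not $\Theta$, then $d(\Gamma) \geq 2$.
\end{theorem}

\begin{proof}
We use induction on the number $n$ of vertices.
If some vertex is adjacent to all the others, then every edge is incident to it,
and it is joined to each neighbor by at least three edges.
So $d(\Gamma) \geq e-2(n-1) \geq 2$, since $\Gamma$ is not $\Theta$.
We may therefore assume that every star contraction leaves at least two vertices.
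The resulting graph $\Gamma'$ is again 3-edge-connected and planar, so $d(\Gamma') \geq 1$ by induction.

If a vertex has only one neighbor, or has two neighbors and a single edge,
then (\ref{eq:step}) gives $d(\Gamma) \geq d(\Gamma')+1 \geq 2$.
If a vertex has two neighbors and no single edge, then $d(\Gamma) \geq d(\Gamma')$,
and we are done unless $\Gamma'=\Theta$.
In that event the unmerged vertex of $\Gamma'$ has degree three and at most two neighbors in $\Gamma$,
so the preceding case applies to it.

It remains to treat the case in which every vertex has at least three neighbors.
Let $\bar\Gamma$ be the underlying simple graph and $\bar e$ its number of edges.
By Euler's formula, $\bar\Gamma$ contains a 4-cycle.
We claim that there is a 4-cycle $ayzy'$ such that some neighbor of $y'$ is not adjacent to $y$.
If not, opposite vertices of every 4-cycle have the same neighbors.
Given a 4-cycle $ayzy'$, the vertices $a$ and $z$ then have a third common neighbor $y''$,
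and $y$, $y'$ and $y''$ all have the same neighbors.
This produces a $K_{3,3}$, contrary to planarity.

Grow a spanning tree of $\bar\Gamma$ from the root $a$ as follows.
Visit the vertices one at a time, beginning with $a$, $y$ and $y'$, and always choosing a vertex already in the tree.
When a vertex is visited, attach as its children all of its neighbors which are not yet in the tree.
There are $\bar e-n+1$ edges outside the tree, and every leaf is incident to at least two of them.
The vertex $y'$ has a child, and yet it is incident to one of them, namely $y'z$.
So there are at most $\bar e-n$ leaves, and at least $2n-\bar e$ vertices have children.
At most $e-\bar e$ edges of the tree are multiple in $\Gamma$.
Hence at least $2n-e$ vertices are joined to a child by a single edge.

At least half of these vertices have the same color.
Contract their stars in the order in which they were visited.
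They are pairwise non-adjacent, and a child of one is not adjacent to any vertex visited earlier.
Thus each of them and its children are still unmerged when its turn comes, and every contraction is effective.
We get $2\,i(\Gamma) \geq 2n-e$, that is, $d(\Gamma) \geq 2$.
\end{proof}

Planarity is needed here, as $K_{3,3}$ has defect $1$.
We now return to diagrams.

\begin{theorem} \label{thm:upper}
Let $D$ be a connected reduced diagram of $L$ with $c$ crossings and $m$ equivalence classes of odd size.
Then $b(L) \leq \frac{1}{2}c+1$.
If $m$ is neither $0$ nor $3$, then $b(L) \leq \frac{1}{2}c$.
\end{theorem}

\begin{proof}
After flypes, $D$ satisfies ($\ast$) with $m$ leftover crossings.
Each chosen clasp is bounded by a Seifert circle, which is a vertex of degree two
in the graph $\Gamma_R$ containing its two crossings.
These vertices are pairwise non-adjacent because the chosen clasps share no crossing.
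Contract their stars in turn.
In each contraction $r=2$, and $(k,\varepsilon)$ is $(2,1)$ or $(1,0)$.
So by (\ref{eq:step}), the final graph $\Gamma_R^0$ satisfies $d(\Gamma_R) \geq d(\Gamma_R^0)$.

The edges of $\Gamma_R^0$ are the leftover crossings in $R$, and its edge cuts are edge cuts of $\Gamma_R$.
By ($\ast$) and property (2), it is a single vertex or is 3-edge-connected.
Its defect is therefore $0$ if it is a single vertex, $1$ if it is $\Theta$,
and at least $2$ otherwise by Theorem~\ref{thm:core}.
Thus the right side of (\ref{eq:sum}) is nonnegative.
If it is less than $2$, then all the $\Gamma_R^0$ are single vertices except for at most one $\Theta$,
and so $m$ is $0$ or $3$.
\end{proof}

\section{Non-alternating diagrams} \label{sec:nonalt}

The arc index $\alpha(L)$ satisfies $2\,b(L) \leq \alpha(L)$, by Cromwell's conversion of arc presentations into braids~\cite{Cr}.
For a non-alternating prime link, Bae and Park~\cite{BP} proved that $\alpha(L) \leq c(L)+1$,
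and Jin and Park~\cite{JP} improved this to $\alpha(L) \leq c(L)$.
To cover composite links without assuming that the crossing number is additive,
we need the consequence of Bae and Park's bound for prime diagrams instead of prime links.
A connected diagram is {\em prime\/} if no circle meeting it transversely in two points has crossings on both sides.

We use two standard facts.
First, for any two vertices $s$ and $t$ of a connected graph without cut vertices,
there is an {\em $st$-ordering\/}: an ordering from $s$ to $t$
in which every other vertex has an earlier and a later neighbor~\cite{LEC}.
Second, if the graph is plane and loopless, and $s$ and $t$ lie on the outer face,
then it can be isotoped so that its vertices rise in the order of a given $st$-ordering
and its edges are monotone in height~\cite{TT}.
No, Oh and Yoo~\cite{NOY} call such a position a bisected vertex leveling,
and we follow their method of turning it into a braid.

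\begin{theorem} \label{thm:nonalt}
Suppose that a link $L$ has a prime non-alternating diagram with $c=c(L)$ crossings.
Then $b(L) \leq \frac{1}{2}(c+1)$.
\end{theorem}

\begin{proof}
Let $G$ be the 4-valent plane graph underlying the diagram.
The diagram is reduced, so $G$ has no loop or cut vertex, and every face is bounded by a cycle.
Half of all the ends of edges are overpassing.
Since the diagram is not alternating, some edge $e$ is therefore overpassing at both of its ends $x$ and $y$.

Let $f$ and $g$ be the faces on the two sides of $e$.
Neither is two-sided, since otherwise a second Reidemeister move would remove $x$ and $y$.
So deleting $x$ and $y$ from the boundaries of $f$ and $g$ leaves nonempty paths $A$ and $B$.
The faces $f$ and $g$ have opposite checkerboard colors, and so they share an edge at every common vertex.
By primeness they share only $e$. Hence $A$ and $B$ are disjoint.

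No other edge joins $x$ to $y$, for together with $e$ it would form a component
lying above the rest of the diagram, contrary to minimality.
Thus six edges lead from $\{x,y\}$ to the rest of $G$.
Each component of $G \setminus \{x,y\}$ receives a positive even number of them, and not two by primeness.
Hence $G \setminus \{x,y\}$ is connected.
Contracting $e$ to a vertex $u$, we get a plane graph $G'$ without loops or cut vertices.

Extend $A$ and $B$ to a partition of the vertices of $G' \setminus \{u\}$ into two connected sets $A'$ and $B'$.
Choose adjacent vertices $s \in A'$ and $t \in B'$.
If we contract $B' \cup \{u\}$ to one vertex, the resulting graph has no cut vertex, because $A'$ is connected.
So it has an $st$-ordering from $s$ to the contracted vertex, and this orders $A'$.
In the same way, contracting $A' \cup \{u\}$ gives an order on $B'$ which ends at $t$.
Listing $A'$, then $u$ and then $B'$, we obtain an $st$-ordering of $G'$.
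Take a face containing $s$ and $t$ as the outer face, and put $G'$ in the corresponding monotone position.

Now redraw the diagram with vertical edges and with horizontal segments near the levels of the vertices.
If a crossing has three edges going up or three going down,
the strand formed by the outer two of them gets a horizontal segment, and the other strand is vertical.
If it has two edges going each way, either strand may get the horizontal segment.
At each of $s$ and $t$ both strands get a horizontal segment, and one of the two segments carries the crossing.
At $u$, the two edges leading to $A$ go down and the two leading to $B$ go up.
These four edges form the two understrands at $x$ and $y$, which can thus be drawn vertically,
and one horizontal segment passes over both.

In total there are $(c-2)+2+1=c+1$ horizontal segments, at distinct heights.
Each of them passes over all the vertical segments it crosses, or under all of them.
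By symmetry, assume that at most half of them are directed to the left.
Wrap the picture around a vertical cylinder, and replace each of these by the complementary arc of its horizontal circle,
passing over everything if the segment passed over, and under everything otherwise.
This is an isotopy across a disc bounded by that circle in $S^3$.
After tilting the vertical segments, we have a closed braid with one string for each replaced segment.
\end{proof}

\section{HOMFLY polynomial} \label{sec:homfly}

The HOMFLY polynomial $P$ is defined by $v^{-1}P(L_+) - vP(L_-) = zP(L_0)$ and $P(\text{unknot})=1$.
Adding a split trivial component multiplies it by $(v^{-1}-v)/z$.
Morton~\cite{Mo} and Franks and Williams~\cite{FW} proved that
$$ b(L) \geq \frac{1}{2}\, \mathrm{span}_v P(L) + 1. $$
We compute this span by expanding $P$ at the clasps, as is done in~\cite{CJ, Ja}.

\begin{theorem} \label{thm:lower}
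Let $D$ be a connected reduced alternating diagram of $L$ with $c$ crossings.
Then $\mathrm{span}_v P(L)=c$ if $D$ is clasped, and $\mathrm{span}_v P(L)=c-1$ if $D$ is almost clasped.
\end{theorem}

\begin{proof}
Fix a pairing into $t$ clasps with $m$ crossings left over, where $m$ is $0$ or $3$.
From now on a clasp means one of these $t$.
In a checkerboard coloring, the faces in one region have the same color,
and every Seifert circle separates a white region from a black one.
Since $D$ is alternating, we can choose the colors so that
the crossings in white regions are positive and those in black regions are negative.

Suppose that $m=3$.
A clasp contributes two marked corners to each of its two marked faces,
so the leftover crossings contribute an even number of marked corners to every face.
Hence they join three distinct faces $f_1$, $f_2$ and $f_3$ in a triangle.
In particular they lie in one region.
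Passing to the mirror image if necessary, we assume that they are positive.

To {\em flatten\/} a clasp is to change one of its crossings and cancel the two.
To {\em cut\/} it is to smooth one crossing and untwist the other.
For a set $S$ of clasps, let $D_S$ be the diagram obtained by flattening the clasps in $S$ and cutting the others.
The skein relation gives
$$ P(L) = \sum_S w(S)\, P(D_S), $$
where $w(S)$ is the product of the following weights of the clasps.
$$
\begin{array}{c|cc}
 & \text{flattened} & \text{cut} \\ \hline
\text{positive} & v^{2} & vz \\
\text{negative} & v^{-2} & -v^{-1}z
\end{array}
$$
Write $n(S)$ for the number of Seifert circles of $D_S$.
They are found by discarding the circle of each clasp, regarding the clasp as one chord,
and performing surgery along the chords in $S$.
So switching the state of one clasp either splits one circle or joins two.

The diagram $D_S$ has $m$ crossings, all positive.
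Apart from split trivial components and nugatory crossings,
it is a circle, a positive Hopf diagram or a positive trefoil diagram, with polynomial
$$ 1, \qquad vz+(v-v^3)z^{-1} \qquad \text{or} \qquad (2+z^2)v^2-v^4 . $$
From this we read off two facts;
\begin{itemize}
\item[(a)] The lowest power of $v$ in $P(D_S)$ has exponent $m-n(S)+1$.
Its coefficient is a Laurent polynomial in $z$ with nonnegative coefficients.
\item[(b)] The highest power of $v$ has exponent at most $m+n(S)-1$.
Equality holds exactly when $m=0$ or all three crossings join the same two circles.
The coefficient is then $(-z)^{1-n(S)}$ or $z(-z)^{1-n(S)}$, respectively.
\end{itemize}

Let $S_+$ be the set of the $p$ positive clasps and $S_-$ the set of the $q$ negative ones.
The circles of $D_{S_-}$ are the boundaries of the black faces other than clasps.
If $m=0$, the circles of $D_{S_+}$ are likewise the boundaries of the white faces other than clasps.
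If $m=3$, the same holds except that $f_1$, $f_2$ and $f_3$ are glued along the three leftover chords into an annulus,
which contributes two circles.
Each of the three chords joins these two circles.
Since $D$ has $2t+m+2$ faces, we obtain
\begin{equation} \label{eq:count}
n(S_+)+n(S_-) =
\begin{cases} t+2 & \text{if } m=0, \\ t+4 & \text{if } m=3. \end{cases} \tag{C}
\end{equation}

First, consider the lowest power of $v$.
If $S$ differs from $S_-$ in $h$ clasps, then $w(S)$ has degree $p-2q+h$ in $v$, and $n(S) \leq n(S_-)+h$.
By (a), all exponents in the term of $S$ are at least
$$ E_- = p-2q+m-n(S_-)+1. $$
The term reaches $E_-$ exactly when $n(S)=n(S_-)+h$.
In that case each of the $h$ switches splits a circle, in whatever order they are made.
But cutting a negative clasp in $D_{S_-}$ joins the boundaries of its two marked faces, which are distinct.
So every set $S$ reaching $E_-$ contains $S_-$, and $w(S)$ carries no minus sign.
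By (a) these terms cannot cancel, and $S_-$ is among them.
Hence $E_-$ is the lowest exponent of $v$ in $P(L)$.

Next, consider the highest power.
If $S$ differs from $S_+$ in $h$ clasps, then $w(S)$ has degree $2p-q-h$, and $n(S) \leq n(S_+)+h$.
By (b), all exponents in the term of $S$ are at most
$$ E_+ = 2p-q+m+n(S_+)-1, $$
and the term of $S_+$ reaches $E_+$.
Suppose that the term of $S$ also does.
Then each of the $h$ switches splits a circle, in any order.
Moreover, if $m=3$, the three crossings join the same two circles of $D_S$.

We claim that $S$ contains $S_+$.
Otherwise some positive clasp is cut, and we make this switch first.
Since it splits a circle, both sides of the clasp lie on one circle $C$ of $D_{S_+}$.
They border distinct faces, so $m=3$ and $C$ is a boundary circle of the annulus.
The ends of the three leftover chords divide $C$ into three arcs, bordering $f_1$, $f_2$ and $f_3$,
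and the two sides of the clasp lie on different arcs.
Thus the three ends do not lie on one circle after the switch.
The remaining switches only split circles, so they cannot bring these ends together again.
This contradiction proves the claim.

So $S$ consists of $S_+$ and $h$ negative clasps.
By (b) and the table of weights, its coefficient of $v^{E_+}$ is that of $S_+$ multiplied by
$(-z)^{-h}(-z)^{-h}=z^{-2h}$.
Again there is no cancellation, and $E_+$ is the highest exponent of $v$ in $P(L)$.

Finally, $E_+-E_- = t+n(S_+)+n(S_-)-2$.
By (\ref{eq:count}) this is $2t=c$ if $m=0$, and $2t+2=c-1$ if $m=3$.
\end{proof}

\section{Maximal braid index} \label{sec:max}

We now combine the three preceding sections.
Recall that a reduced alternating diagram of $L$ has $c(L)$ crossings,
by the theorem of Kauffman, Murasugi and Thistlethwaite~\cite{Ka, Mu1, Th}.

\begin{theorem} \label{thm:even}
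A knot or non-split link $L$ satisfies $b(L) = \frac{1}{2} c(L) + 1$
if and only if it has a reduced alternating clasped diagram.
\end{theorem}

\begin{proof}
The unknot satisfies both conditions, so let $L$ be nontrivial.
If $L$ has such a diagram, then Theorem~\ref{thm:lower} and the inequality of Morton, Franks and Williams
give $b(L) \geq \frac{1}{2}c(L)+1$, and Theorem~\ref{thm:upper} gives the reverse inequality.

Conversely, suppose that the equality holds.
Decompose a minimal diagram of $L$ as a connected sum of prime diagrams $D_1, \dots, D_r$,
representing links $L_1, \dots, L_r$.
Each $D_j$ is minimal, since otherwise $L$ would have a smaller diagram.
Joining minimal braids of the $L_j$ side by side and applying Theorem~\ref{thm:upper}, we get
$$ b(L)-1 \leq \sum_j \big(b(L_j)-1\big) \leq \sum_j \frac{1}{2} c(L_j) = \frac{1}{2} c(L). $$
If some $D_j$ were non-alternating, the second inequality would be strict by Theorem~\ref{thm:nonalt}.
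So $L$ is a connected sum of alternating links, and hence is alternating.

Take a reduced alternating diagram of $L$.
By Theorem~\ref{thm:upper}, its number of odd classes is $0$ or $3$.
This number has the parity of $c(L)$, which is even.
So every class is even, and the flypes of Section~\ref{sec:clasp} make the diagram clasped.
\end{proof}

\begin{theorem} \label{thm:odd}
Let $L$ be a knot or non-split link which is prime or alternating.
Then $b(L) = \frac{1}{2}(c(L)+1)$ if and only if $L$ has a reduced alternating almost clasped diagram.
\end{theorem}

\begin{proof}
If $L$ has such a diagram, then $c(L)$ is odd.
Theorem~\ref{thm:lower} gives $b(L) \geq \frac{1}{2}(c(L)+1)$,
and this is the largest integer allowed by Theorem~\ref{thm:upper}.

Conversely, suppose that the equality holds.
A non-alternating prime link has $2\,b(L) \leq \alpha(L) \leq c(L)$ by~\cite{Cr, JP}, so $L$ is alternating.
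By Theorem~\ref{thm:upper} and parity, a reduced alternating diagram of $L$ has exactly three odd classes.
The flypes of Section~\ref{sec:clasp} make it almost clasped.
\end{proof}

The proofs show that any one reduced alternating diagram decides the question.
A non-split alternating link has $b(L) > \frac{1}{2}c(L)$ exactly when
that diagram has no odd class or three odd classes, and in these cases the HOMFLY polynomial detects the braid index.
For example, the standard diagram of the figure-eight knot has two classes of size two,
and its braid index is $3$.
The standard diagram of the pretzel knot $P(3,3,3)$ has three classes of size three, and its braid index is $5$.

\end{document}
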